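\documentclass{amsart}
\usepackage[a4paper,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\dc}[2]{#2\backslash #1/#2}
\newcommand{\cS}{\mathcal S}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\let\phi\varphi

\title{Multivalued groups up to bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $H$ be a finite subgroup of a group $G$. Two double cosets $HgH$ and $Hg'H$ have no single product, but the list of double cosets $Hghg'H$, for $h\in H$, is well defined up to order. This makes $\dc GH$ a multivalued group in the sense of Buchstaber \cite{Bu}. Does every multivalued group have an ordinary group behind it in this way?

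Chalcraft and Fryers \cite{CF} recovered an abelian group $G$ from the two-valued law on $G/{\pm1}$, and found all the structures that obey their axioms for that law. Buchstaber, Gaifullin and Veselov \cite{BGV,Ga} classified the finitely generated two-valued groups in which each element is its own unique inverse, and Muzychuk and Ponomarenko \cite{MP} treated the related question for association schemes of valency two. With more values, finite counterexamples are plentiful \cite{VP}. We shall also meet an infinite one which has no finite subgroup to take the blame.

We prove that the answer is nevertheless yes, up to a bounded error, for any number of values. Every reversible $n$-valued group can be matched with some $\dc GH$, where $|H|\le n$, so that products agree, multiplicities included, to within a constant. No commutativity, finite generation or topology is assumed. The error lies in a normal subgroup $\RR^d$ of $G$, and dividing it out leaves an exact isomorphism. It follows that a finitely generated commutative $n$-valued group is, up to bounded error, $\RR^d$ modulo a finite linear group. It also follows that Gromov's theorem on polynomial growth extends to $n$-valued groups; one direction, for coset groups, was proved in \cite{BKZ}.

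As in \cite{CF}, the group is found by multiplying by an auxiliary element. The idea of taking this element generic, and of dividing by a \emph{core} that generic elements cannot see, comes from the work of Ben-Yaacov, Toma\v si\'c and Wagner on simple theories \cite{BTW}. Our main task is to find out what the core generates. We do this with Lipschitz harmonic functions, in the spirit of Kleiner \cite{Kl}, and with a halving argument of Burago \cite{Bur}.

\section{Axioms}

\begin{definition}
An \emph{$n$-valued group} is a set $X$ with a rule assigning to $x,y\in X$ an unordered list $x*y$ of $n$ elements of $X$, repetitions allowed. We identify a list with the probability measure that gives weight $1/n$ to each entry, and extend $*$ bilinearly to finitely supported measures. We write $xy$ for the \emph{set} of entries of $x*y$, and extend this product to subsets. The axioms are these.
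\begin{enumerate}[{A}1.]
\item There is $e\in X$ with $e*x=x*e=[x,\dots,x]$ for all $x$.
\item $(x*y)*z=x*(y*z)$ for all $x,y,z$.
\item There is a map $x\mapsto\bar x$ such that $z\in xy\iff x\in z\bar y\iff y\in\bar xz$.
\end{enumerate}
An \emph{isomorphism} is a bijection preserving the measures $x*y$. A subset $K$ is \emph{symmetric} if $\bar K=K$, and \emph{normal} if $Ky=yK$ for all $y$. A \emph{subgroup} is a non-empty symmetric subset closed under products.
\end{definition}

\begin{remark}
Axiom A3, \emph{reversibility}, is assumed throughout and will be used without comment. It gives $\bar{\bar x}=x$, $\overline{xy}=\bar y\bar x$ and $e\in x\bar x\cap\bar xx$. The definition in \cite{Bu} asks only for the last of these, and \cite{Ko} records an example where A3 fails. It holds for Kummer structures (it is L2 of \cite{CF}), and for the multivalued groups called involutive in \cite{VP}.
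\end{remark}

\section{Examples}\label{secExamples}

\begin{example}
For a finite subgroup $H$ of $G$, the \emph{double coset group} $\dc GH$ has
\[HgH*Hg'H=[\,Hghg'H:h\in H\,].\]
If $H$ acts by automorphisms on a group $V$, the double cosets of $H$ in $V\rtimes H$ correspond to the $H$-orbits on $V$, and we get the \emph{coset group} $V/H$. Taking $V$ abelian and $H=\{\pm1\}$ gives the Kummer of $V$.
\end{example}

\begin{example}
Take a fusion ring with a positive integer dimension function which is at most $D$ on the basis. Dividing each basis element by its dimension turns the basis into a $(D!)^2$-valued group.
\end{example}

\begin{example}
Here is an infinite $6$-valued group which is not a double coset group. Put $q_k=\frac13(2\cos k\theta+\cos(k-1)\theta)$, and let $f_0=1$ and $f_k=q_k$ for $k\ge1$. The $f_k$ form a basis of $\RR[\cos\theta]$. (They are of Bernstein--Szeg\H o type; see \cite{La} for hypergroups made from orthogonal polynomials.) We have $2q_0=f_0+f_1$ and
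\[6q_mq_k=2q_{m+k}+q_{m+k-1}+q_{m-k+1}+2q_{m-k}.\]
So multiplication of the $f_k$ defines a commutative, associative law on $X=\{0,1,2,\dots\}$, with unit $0$ and
\begin{align*}
m*k&=[m+k,\ m+k,\ m+k-1,\ m-k+1,\ m-k,\ m-k]&&(m>k\ge1),\\
k*k&=[2k,\ 2k,\ 2k-1,\ 1,\ 1,\ 0]&&(k\ge1).
\end{align*}
Since $z\in xy$ exactly when $0\in xyz$, axiom A3 holds with $\bar x=x$. The only subgroups are $\{0\}$ and $X$, because $1\in kk$ for $k\ge1$ and $1$ generates $X$.

Suppose that $X\cong\dc GH$ with $H$ finite. Then $G$ is infinite, finitely generated and of linear growth, so it is virtually cyclic \cite{TY} and has an infinite cyclic normal subgroup $\langle t\rangle$. At least half the elements of $H$ commute with $t$, so the unit has weight at least $\frac12$ in $HtH*Ht^{-1}H$. But in $X$ that weight is $\frac16$.
\end{example}

In the last example, three entries of $m*k$ are within $1$ of $m+k$ and three are within $1$ of $|m-k|$. So $X$ differs from the Kummer $\RR/{\pm1}$ by a bounded error. We now make this precise.

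\begin{definition}
A \emph{model} is a triple $(G,V,H)$, where $G$ is a group, $H$ is a finite subgroup, and $V$ is a normal subgroup which is a finite-dimensional real normed space, acted on by conjugation through linear isometries. We give $\dc GH$ the metric
\[\rho(HgH,Hg'H)=\inf\{\,|a|:a\in V,\ ga\in Hg'H\,\}\in[0,\infty].\]
Two finitely supported probability measures on a metric space are \emph{$C$-close} if they have a coupling supported on pairs at distance at most $C$.

A map $\phi\colon X\to\dc GH$ is a \emph{rough isomorphism} if, for some constant $C$:
\begin{enumerate}[{R}1.]
\item $\phi(x*y)$ and $\phi(x)*\phi(y)$ are $C$-close for all $x,y\in X$;
\item every double coset is within $C$ of $\phi(X)$;
\item for each finite $r$, the preimages of the balls of radius $r$ have bounded finite size.
\end{enumerate}
\end{definition}

\section{First properties, and the core}

From now on $X$ is an arbitrary $n$-valued group.

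Consider the families of subsets of $X$ that contain $\emptyset$ but not $X$, and are closed under subsets, finite unions and the operations $Z\mapsto xZ$. By Zorn's lemma there is a maximal such family. Fix one, and call its members \emph{small}. By maximality, if $Z$ is not small then $X\setminus FZ$ is small for some finite set $F$.

\begin{definition}
Put $\Fix(x)=\{g\in X:g\in xg\}=\{g\in X:x\in g\bar g\}$. The \emph{core} $K_0$ is the set of those $x$ for which $\Fix(x)$ is not small.
\end{definition}

\begin{lemma}\label{lemCore}
The core is finite, symmetric and normal, and contains $e$. For each finite $F\subseteq X$ there is $g\in X$ such that $u\bar u\cap F\subseteq K_0$ for all $u\in Fg$.
\end{lemma}

\begin{proof}
We have $\Fix(e)=X$ and $\Fix(\bar x)=\Fix(x)$, so $K_0$ contains $e$ and is symmetric.

As $|g\bar g|\le n$, there is a set $B$ of greatest size such that $Z=\bigcap_{b\in B}\Fix(b)$ is not small. Choose a finite $F$ with $X\setminus FZ$ small, and let $z\in K_0$. Then $\Fix(z)\cap fZ$ is not small for some $f\in F$. If $g'\in fg$ and $z\in g'\bar g'$, then $z\in fg\bar g\bar f$, so $g\bar g$ meets $\bar fzf$. Hence
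\[\Fix(z)\cap fZ\subseteq\bigcup_{w\in\bar fzf}f(\Fix(w)\cap Z).\]
So $\Fix(w)\cap Z$ is not small for some $w\in\bar fzf$, and $w\in B$ by the choice of $B$. Thus $K_0\subseteq FB\bar F$, which is finite.

Next let $x\in K_0$ and $u\in xy$. If $g\in\Fix(x)$ then $g\in xg\subseteq u\bar yg$, so there is $a$ with $g\in ua$ and $g\in ya$. Then $u\in g\bar a\subseteq ya\bar a$, so $a\bar a$ meets $\bar yu$. Hence $\Fix(x)\subseteq\bigcup_{w\in\bar yu}y\Fix(w)$, and some $w\in\bar yu$ lies in $K_0$. This shows that $K_0y\subseteq yK_0$ for all $y$, and taking inverses gives the opposite inclusion.

For the last statement, take $g$ outside the small set $\bigcup_{z\in F\setminus K_0}\bar F\Fix(z)$.
\end{proof}

Fix a finite symmetric normal set $K\supseteq K_0$; for instance $K=K_0$.

\begin{lemma}
There are $n$-valued groups $X\subseteq X_1\subseteq X_2$, each a subgroup of the next, with $K$ normal in $X_2$, and there are $o\in X_1$ and $o'\in X_2$ such that
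\begin{equation}\label{eqGeneric}
u\bar u\cap X\subseteq K\quad(u\in Xo),\qquad y\bar y\cap X_1\subseteq K\quad(y\in X_1o').
\end{equation}
\end{lemma}

\begin{proof}
On the set of finite subsets $F$ of $X$, take an ultrafilter containing $\{F:x\in F\}$ for every $x$. Let $X_1$ be the corresponding ultrapower of $X$, and let $o=(g_F)$, where $g_F$ is given by Lemma~\ref{lemCore}. This gives the first half of \eqref{eqGeneric}. The axioms, the normality of the finite set $K$, and the last statement of Lemma~\ref{lemCore} (with $K$ for $K_0$, and $F$ of any given size) are first-order. So they hold in $X_1$, and we can repeat the construction to get $X_2$ and $o'$.
\end{proof}

\begin{definition}
Put $\Omega=Xo$ and $\Omega'=Xo'$, so that $\Omega=Xu$ for every $u\in\Omega$, and similarly for $\Omega'$. For $u,v\in X_2$ let $d(u,v)$ be the least $r$ with $v\in K^ru=uK^r$, or $\infty$ if there is none. This is the path metric of a graph whose balls of radius $r$ have at most $(n|K|)^r$ points. Each of $X$, $\Omega$ and $\Omega'$ is a union of \emph{components} of this graph.
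\end{definition}

\begin{lemma}
The metric $d$ has the following properties.
\begin{enumerate}[{L}1.]
\item $d(\bar u,\bar v)=d(u,v)$. Every element of $uy$ is within $d(u,v)$ of an element of $vy$, and likewise for $yu$ and $yv$.
\item If $u\in\Omega$, $x,x'\in X$, $v\in xu$ and $v'\in x'u$, then $d(x,x')\le d(v,v')+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
L1 follows from the symmetry and normality of $K$. For L2, let $r=d(v,v')$ be finite. Then $v'\in x''u$ for some $x''\in K^rx$. So $x'\in v'\bar u\subseteq x''u\bar u$, and $x'\in x''z$ for some $z\in u\bar u$. Since $z\in\overline{x''}x'\subseteq X$, \eqref{eqGeneric} gives $z\in K$.
\end{proof}

\section{Motions}

In a double coset group with trivial core, $\Omega$ is a copy of the space of cosets of $H$, and $G$ permutes it. In general we have to make do with permutations that are slightly blurred.

For $x\in X$ let $\Lambda_x$ be the stochastic matrix on $\Omega$ whose row at $u$ is the measure $x*u$. We use the same notation on $\Omega'$. For a non-negative matrix $S$ we write $uS=\{v:S(u,v)>0\}$, and $S$ acts on functions by $Sf(u)=\sum_vS(u,v)f(v)$.

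\begin{definition}
A \emph{motion} is a stochastic matrix $S$ on $\Omega$ which commutes with every $\Lambda_x$ and whose \emph{width} $\sup_u\operatorname{diam}(uS)$ is finite. A \emph{shift} is a motion $\sigma$ whose \emph{length} $|\sigma|=\sup\{d(u,v):v\in u\sigma\}$ is finite.
\end{definition}

\begin{lemma}\label{lemMotion}
Let $S$ be a motion of width $w$, and let $u'\in uS$.
\begin{enumerate}[(i)]
\item If $v\in xu$ then $vS$ meets $xu'$.
\item Every point of $\Omega$ lies in $vS$ for some $v$.
\item If $v'\in vS$ then $d(u',v')\le d(u,v)+w$ and $d(u,v)\le d(u',v')+w+1$.
\end{enumerate}
In particular a motion permutes the components of $\Omega$, and a product of motions is a motion.
\end{lemma}

\begin{proof}
(i) The $(v,u')$ entry of $\Lambda_{\bar x}S=S\Lambda_{\bar x}$ is positive.

(ii) If $v'\in xu'$, the $(u,v')$ entry of $S\Lambda_x=\Lambda_xS$ is positive.

(iii) Write $v\in xu$, and take $v''\in vS\cap xu'$, so that $d(v',v'')\le w$. If $d(u,v)=r$, we may choose $x\in K^r$, which gives the first inequality. If $d(u',v')=r$, then $v'\in x'u'$ with $x'\in K^r$. By L2, $d(x,x')\le w+1$, so $x\in K^{r+w+1}$.
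\end{proof}

\begin{lemma}\label{lemStandard}
There is a family of motions of width at most $3$, called \emph{standard}, with these properties.
\begin{enumerate}[(i)]
\item Each standard $S$ has a standard \emph{reverse} $S'$, with $v'\in vS\iff v\in v'S'$.
\item For $u,u'\in\Omega$ there is a set $\cS(u,u')$ of at most $n$ standard motions, each with $S(u,u')\ge n^{-2}$, such that whenever $v\in xu$ and $v'\in xu'$, one of them has $v'\in vS$.
\item If $d(u,u')<\infty$, then $\cS(u,u')$ contains a shift $\sigma_{uu'}$ of length at most $d(u,u')+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\bar\Omega\Omega'\subseteq X_1o'$. Let $T_y$ be the $\Omega\times\Omega'$ matrix whose row at $v$ is the restriction of $v*y$ to $\Omega'$. Let $T'_y$ be the $\Omega'\times\Omega$ matrix whose row at $t$ is the restriction of $t*\bar y$ to $\Omega$. Then $T_y(v,t)>0$ if and only if $T'_y(t,v)>0$, and neither matrix is zero. Both intertwine the $\Lambda_x$, by A2 and because $\Omega$ and $\Omega'$ are $X$-orbits.

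So the row sum $m=T_y1$ satisfies $\Lambda_xm=m$ for all $x$. It takes finitely many values, and if it is maximal at $v$ then it is maximal throughout $Xv=\Omega$. Thus we may rescale $T_y$ to be stochastic, with non-zero entries at least $1/n$. We do the same for $T'_y$.

If $v_1,v_2\in tT'_y$ then $v_2\in v_1y\bar y$, so $v_2\in v_1k$ with $k\in y\bar y\cap\bar v_1v_2$. By \eqref{eqGeneric}, $k\in K$. Hence $tT'_y$ has diameter at most $1$.

If $t_1,t_2\in vT_y$, write $t_2\in zt_1$ with $z\in X$. Then $z\in t_2\bar t_1\subseteq vy\bar y\bar v$, so $z\in vk\bar v$ with $k\in y\bar y\cap\bar vzv\subseteq K$. Thus $z\in Kv\bar v$, say $z\in Kz'$ with $z'\in v\bar v$. As $z'\in Kz\subseteq X$, \eqref{eqGeneric} gives $z'\in K$. Hence $vT_y$ has diameter at most $2$.

The standard motions are the products $S_{y,z}=T_yT'_z$, for $y,z\in\bar\Omega\Omega'$. By L1 and the two bounds just proved, they have width at most $3$. We have $v'\in vS_{y,z}$ exactly when $vy\cap v'z$ meets $\Omega'$. So $S_{z,y}$ is a reverse of $S_{y,z}$.

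For (ii), fix $z\in\bar u'o'$ and put $\cS(u,u')=\{S_{y,z}:y\in\bar uo'\}$. Since $o'\in uy\cap u'z$, each of these has $(u,u')$ entry at least $n^{-2}$. Let $v\in xu$ and $v'\in xu'$. From $o'\in u'z\subseteq\bar xv'z$ we get a point $t\in v'z\cap xo'$. As $x\in v\bar u$, we have $t\in vy$ for some $y\in\bar uo'$. Then $v'\in vS_{y,z}$.

For (iii), let $r=d(u,u')$. By L1 some $y\in\bar uo'$ has $d(y,z)\le r$. Suppose $t\in vy\cap v'z\cap\Omega'$. Then $v\in t\bar y$ is within $r$ of a point of $t\bar z$. That point lies in $tT'_z$, so it is within $1$ of $v'$.
\end{proof}

\begin{lemma}\label{lemRigid}\emph{(Rigidity)}
Let $T$ be any motion, and let $u'\in uT$. There is $S\in\cS(u,u')$ such that, for every $t\in\Omega$, some point of $tS$ is within $1$ of a point of $tT$.
\end{lemma}

\begin{proof}
Otherwise each $S\in\cS(u,u')$ fails at some point $t_S$. Choose a finite $F\subseteq X$ with all these points in $Fu$, and let $c$ be the width of $T$ plus $4$. By Lemma~\ref{lemCore} there is $x\in X$ such that
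\[b\bar b\cap K^cF\bar F\subseteq K\qquad\text{for all }b\in F\bar x.\]
Take $v\in xu$ and $v'\in vT\cap xu'$, and then $S\in\cS(u,u')$ with $v'\in vS$. Let $t=t_S$. Then $t\in au$ with $a\in F$, and so $t\in bv$ for some $b\in a\bar x$. By Lemma~\ref{lemMotion}(i) there are points
\[s_1\in tT\cap au',\quad s_2\in tT\cap bv',\quad s_3\in tS\cap au',\quad s_4\in tS\cap bv'.\]
Going through $v'$, we have $s_4\in zs_2$ with $z\in b\bar b$. Going through $s_1$, $u'$ and $s_3$, we have $s_4\in z's_2$ with $z'\in K^{c-1}a\bar a$. By L2, $d(z,z')\le1$, so $z\in K^cF\bar F$. Hence $z\in K$ and $d(s_2,s_4)\le1$, contrary to the choice of $t$.
\end{proof}

\section{Harmonic coordinates}

In this section we show that each component $M$ of $\Omega$ is quasi-isometric to a vector space. The letter $C$ and the notation $O(1)$ stand for bounds that may change from line to line. They depend only on $X$ and the choices already made, and never on the points, components or standard motions under discussion.

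Put $P=|K|^{-1}\sum_{k\in K}\Lambda_k$. This commutes with every motion. Its entry $P(u,v)$ is at least $\theta=1/(n|K|)$ when $d(u,v)\le1$, and is zero otherwise. Both $P$ and the shifts act on functions on $M$. We write $\|\cdot\|$ for the supremum norm.

\begin{lemma}\label{lemOsc}
There is an integer $\ell$ such that every Lipschitz function $f$ on a component satisfies
\[\Lip f\le 2n^2\sup_{|\sigma|\le\ell}\|\sigma f-f\|.\]
\end{lemma}

\begin{proof}
Choose $k\ge1$ with $(1-n^{-2})^k(6k+2)\le\frac12$, put $\ell=6k$, and call the supremum $\delta$. Fix $u$, and let $\omega(r)$ be the oscillation of $f$ on the ball $B(u,r)$. For $r<3k$, let $f$ take its maximum on this ball at $a$ and its minimum at $b$. The shift $\sigma=\sigma_{ab}$ has length at most $\ell$, and $a\sigma\subseteq B(u,r+3)$. So
\[f(a)-\delta\le\sigma f(a)\le n^{-2}f(b)+(1-n^{-2})\max_{B(u,r+3)}f.\]
Subtracting $f(b)$ gives $\omega(r)\le\delta+(1-n^{-2})\omega(r+3)$. After $k$ steps we have $\omega(1)\le n^2\delta+\frac12\Lip f$. Now take the supremum over $u$.
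\end{proof}

\begin{lemma}\label{lemSmooth}
We have $\Lip(P^rf)\le C\Lip f$ for all $r$. There are also numbers $\varepsilon_r\to0$ such that $\Lip(P^rf)\le\varepsilon_r\|f\|$. In particular, a bounded function on a component which is fixed by $P$ is constant.
\end{lemma}

\begin{proof}
Let $|\sigma|\le\ell$. Then $\|(\sigma-I)P^rf\|=\|P^r(\sigma f-f)\|\le\ell\Lip f$, so the first statement follows from Lemma~\ref{lemOsc}.

For the second we use a standard binomial argument (compare \cite{Fo}). Put $J=\frac12(I+\sigma)$ and $\eta=\frac12\theta^\ell$. Then $P^\ell=\eta J+(1-\eta)Q$, where $Q$ is stochastic and commutes with $\sigma$. The operator norm of $(\sigma-I)J^j$ is at most $2^{-j}\sum_i\bigl|\binom ji-\binom j{i-1}\bigr|\le C(j+1)^{-1/2}$. So that of $(\sigma-I)P^{\ell m}$ is at most
\[C\sum_j\binom mj\eta^j(1-\eta)^{m-j}(j+1)^{-1/2},\]
which tends to $0$ as $m\to\infty$ and does not depend on $\sigma$. Apply Lemma~\ref{lemOsc} again.
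\end{proof}

\begin{definition}
Let $E_M$ be the space of Lipschitz functions $h$ on $M$ for which $Ph-h$ is constant.
\end{definition}

\begin{lemma}\label{lemW}
A Lipschitz function $h$ lies in $E_M$ if and only if $\sigma h-h$ is a constant, $\chi_h(\sigma)$, for every shift $\sigma$. The space $W=\{\chi_h:h\in E_M\}$ is finite-dimensional and does not depend on $M$. With the norm $|\chi|=\sup_{|\sigma|\le\ell}|\chi(\sigma)|$, we have
\[\ell^{-1}|\chi_h|\le\Lip h\le2n^2|\chi_h|.\]
\end{lemma}

\begin{proof}
If $h\in E_M$ then $\sigma h-h$ is bounded and fixed by $P$, so it is constant. Conversely, if every $\sigma h-h$ is constant, then $Ph-h$ is bounded and fixed by every shift, so it is constant by Lemma~\ref{lemOsc}. The same lemma gives the upper bound on $\Lip h$, and the lower bound is clear. If $h\in E_M$ vanishes on a ball of radius $\ell$, evaluation at the centre gives $|\chi_h|=0$, so $h=0$. Thus $E_M$ is finite-dimensional.

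Let $M'$ be another component, and choose $x$ such that $xM$ meets $M'$. For a function $f$ on $M'$, extend $f$ by zero and let $Df$ be the restriction of $\Lambda_xf$ to $M$. The operator $D$ commutes with shifts. So $D1$ is a positive constant $m$ by Lemma~\ref{lemOsc}, and $m^{-1}Df(u)$ is an average of $f$ over $xu\cap M'$.

Suppose $u,v\in M$ are adjacent, $t\in xu\cap M'$ and $t'\in xv\cap M'$. Then $t'\in zt$ for some $z$ in the finite set $xK\bar x$. By L2, $d(e,z)$ is finite, and it bounds $d(t,t')$. So $D$ takes Lipschitz functions to Lipschitz functions. For $h\in E_{M'}$, the function $h'=m^{-1}Dh$ satisfies $\sigma h'-h'=\chi_h(\sigma)$. Hence $h'\in E_M$ and $\chi_{h'}=\chi_h$.
\end{proof}

\begin{definition}
Let $V$ be the normed dual of $W$. Let $\wh\Omega$ be a disjoint union of copies of $V$, called \emph{flats}, one for each component of $\Omega$. Its metric $\rho$ is given by the norm within a flat, and is infinite between different flats. The group $V$ acts on $\wh\Omega$ by translating all the flats at once.

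Choose a base point $o_M$ in each component $M$. Define $p\colon\Omega\to\wh\Omega$ by sending $u\in M$ to the point of the flat of $M$ given by
\[\langle p(u),\chi_h\rangle=h(u)-h(o_M)\qquad(h\in E_M).\]
\end{definition}

Thus $E_M$ consists of the affine functions of $p|_M$, and $p(M)$ affinely spans its flat. By Lemma~\ref{lemW}, for $u,v\in M$ and $h\in E_M$,
\begin{equation}\label{eqLip}
|p(u)-p(v)|\le2n^2d(u,v),\qquad|h(u)-h(v)|\le\ell\,\Lip(h)\,|p(u)-p(v)|.
\end{equation}
We write maps of $\wh\Omega$ on the right.

\begin{lemma}\label{lemAffine}
For each motion $S$ there is a unique map $\wh S$ of $\wh\Omega$, affine on each flat, with
\[p(u)\wh S=\sum_{u'}S(u,u')\,p(u').\]
We have $\wh{ST}=\wh S\wh T$. A shift $\sigma$ acts as a translation $c(\sigma)\in V$, and these translations span $V$. If $S$ is standard, then $\wh S$ is bijective, $\wh S$ and its inverse are $C$-Lipschitz, and $\rho(p(u)\wh S,p(u'))\le C$ for all $u'\in uS$.
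\end{lemma}

\begin{proof}
Suppose $S$ has width $w$ and takes $M$ to $M'$. If $h\in E_{M'}$, then $\Lip(Sh)\le(w+1)\Lip h$ by Lemma~\ref{lemMotion}, and $Sh\in E_M$ because $S$ commutes with $P$. So $Sp$ is an affine function of $p$ on $M$, with linear part of norm at most $C(w+1)$. This defines $\wh S$. Uniqueness and the product rule hold because $p(M)$ affinely spans its flat.

For a shift we have $\sigma p=p+c(\sigma)$, where $\langle c(\sigma),\chi\rangle=\chi(\sigma)$. These vectors separate the points of $W$, so they span $V$. If $S$ is standard with reverse $S'$, then $SS'$ and $S'S$ are shifts, so $\wh{S'}$ inverts $\wh S$ up to a translation. The last bound follows from \eqref{eqLip}.
\end{proof}

It remains to see that $p$ does not collapse anything. The next lemma, adapted from \cite{Bur}, lets us pass from large scales to a fixed one. It uses the theorem of Hobby and Rice \cite{HR}: given $k$ integrable functions on an interval, the interval can be cut at no more than $k$ points, and the pieces coloured red and blue, so that each function has equal integrals over the two colours.

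\begin{lemma}\label{lemMid}\emph{(The midpoint rule)}
There is a constant $C_1$ such that, for any $u,v$ in one component, some point $m$ satisfies
\[d(u,m),\ d(m,v)\le\tfrac12d(u,v)+C_1,\qquad\bigl|p(m)-\tfrac12(p(u)+p(v))\bigr|\le C_1.\]
\end{lemma}

\begin{proof}
Take a geodesic $u=u_0,\dots,u_R=v$, and extend $i\mapsto p(u_i)$ piecewise linearly to $[0,R]$. Apply the Hobby--Rice theorem to the constant $1$ and the coordinates of the derivative of this curve, and round the cuts to integers. We get a chain from $u$ to $v$ of at most $\dim V+2$ steps, each red or blue. The steps of either colour have total length $\frac12R+O(1)$ and total $p$-increment $\frac12(p(v)-p(u))+O(1)$.

Two consecutive steps, from $a$ to $b$ and from $b$ to $c$, can be exchanged as follows. Put $\sigma=\sigma_{ba}$, and replace $b$ by a point $b'\in c\sigma$. Then $d(a,b')\le d(b,c)+3$ and $d(b',c)\le d(a,b)+1$. By Lemma~\ref{lemAffine}, $p(a)-p(b)$ and $p(b')-p(c)$ are both within $O(1)$ of the vector by which $\sigma$ translates. So the two increments are exchanged, up to $O(1)$. A bounded number of exchanges puts all the red steps first, and we let $m$ be the point where they end.
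\end{proof}

\begin{lemma}\label{lemLocal}
There is a constant $C_2$ with the following property. For every $L$ there is $r$ such that, for any $1$-Lipschitz function $f$ on any component $M$,
\[|P^rf(u)-P^rf(v)|\le C_2\bigl(|p(u)-p(v)|+1\bigr)\qquad\text{whenever }u,v\in M,\ d(u,v)\le L.\]
\end{lemma}

\begin{proof}
Let $M_0$ be the component of $o$. By Lemma~\ref{lemSmooth} there is $B$ such that $\Lip(P^rf)\le B$ for all $r$ and all $4$-Lipschitz $f$.

\begin{claim}
Given $L$, for all large $r$, all $4$-Lipschitz $f$ on $M_0$ and all $v\in B(o,L+4)$, we have $|P^rf(v)-P^rf(o)|\le\ell B\,|p(v)-p(o)|+1$.
\end{claim}

Otherwise the inequality fails at one fixed $v$ for functions $f_r$, along a sequence $r\to\infty$. Passing to a subsequence, $P^rf_r-P^rf_r(o)$ converges pointwise to a $B$-Lipschitz function $h$. Now $(P-I)P^rf_r=P^r(P-I)f_r$ has Lipschitz constant at most $4\varepsilon_r$. So $Ph-h$ is constant, and $h\in E_{M_0}$. But $|h(v)-h(o)|\ge\ell B|p(v)-p(o)|+1$, contradicting \eqref{eqLip}. This proves the Claim.

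Now take $f$, $u$ and $v$ as in the lemma. Choose $S\in\cS(o,u)$ and $v_0$ with $v\in v_0S$. By Lemma~\ref{lemMotion}, $d(o,v_0)\le L+4$ and $Sf$ is $4$-Lipschitz on $M_0$. The values of $P^rSf=SP^rf$ at $o$ and $v_0$ are within $3B$ of those of $P^rf$ at $u$ and $v$. Also $|p(v_0)-p(o)|\le C(|p(v)-p(u)|+1)$, by Lemma~\ref{lemAffine}. So the lemma follows from the Claim applied to $Sf$.
\end{proof}

\begin{theorem}\label{thmFlat}
For all $u,v\in\Omega$ we have $d(u,v)\le C\bigl(\rho(p(u),p(v))+1\bigr)$. Every point of $\wh\Omega$ is within $C$ of $p(\Omega)$.
\end{theorem}

\begin{proof}
Fix $L\ge\max\{4C_1,\ 8C_2(2C_1+1)\}$, and take $r$ from Lemma~\ref{lemLocal}. Let $u,v\in M$ and $R=d(u,v)$. Let $k\ge0$ be least such that $2^{-k}R\le L/2$, so that $2^k\le1+4R/L$. Applying the midpoint rule $k$ times gives a chain of $2^k$ steps from $u$ to $v$. Each step has length at most $2^{-k}R+2C_1\le L$, and $p$-increment within $2C_1$ of $2^{-k}(p(v)-p(u))$.

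Put $f=d(u,\cdot)$, and note that $\|P^rf-f\|\le r$. Summing Lemma~\ref{lemLocal} along the chain, we get
\[R-2r\le C_2|p(v)-p(u)|+2^kC_2(2C_1+1)\le C_2|p(v)-p(u)|+C_2(2C_1+1)+\tfrac12R.\]
This proves the first statement.

For the second, consider a segment joining two points of $p(M)$. Each dyadic point of it is midway between an endpoint and a dyadic point of lower order. By induction and the midpoint rule, the segment lies within $2C_1$ of $p(M)$. By Carath\'eodory's theorem, the convex hull of $p(M)$ therefore lies within $2C_1\dim V$ of $p(M)$.

If this hull is not the whole flat, it lies in a half-space, so some non-constant $h\in E_M$ is bounded above. Given $v\in M$, a point $v'\in o_M\sigma_{vo_M}$ has $p(v')-p(o_M)=p(o_M)-p(v)+O(1)$. So $h$ is bounded below as well. Since $\sigma^jh=h+j\chi_h(\sigma)$ for all $j$, we get $\chi_h=0$. Thus $h$ is constant, a contradiction.
\end{proof}

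\section{Recovering the group}

\begin{definition}
Let $G$ be the set of maps $\wh Sa$ of $\wh\Omega$, where $S$ is a motion and $a\in V$.
\end{definition}

\begin{lemma}\label{lemGroup}
$G$ is a group acting transitively on $\wh\Omega$. The subgroup $V$ is normal, and conjugation acts on it through a bounded group of linear maps. If $\gamma\in G$ and $p(u)\gamma$ lies in the flat of $p(u')$, then $\gamma\in\wh SV$ for some $S\in\cS(u,u')$.
\end{lemma}

\begin{proof}
Let $T$ be a motion and $u'\in uT$. Take $S\in\cS(u,u')$ from Lemma~\ref{lemRigid}, and let $S'$ be its reverse. By Lemma~\ref{lemMotion}(iii), $TS'$ and $S'T$ are shifts, and so is $S'\sigma T$ for every shift $\sigma$. Hence $\wh T$ is bijective and $\wh T^{-1}\wh\sigma\wh T\in V$. As the $c(\sigma)$ span $V$, the linear part of $\wh T$ is the same on all flats, so $\wh T$ normalises $V$. Since $SS'$ is also a shift,
\[\wh T\in\wh SV\qquad\text{and}\qquad\wh T^{-1}\in\wh{S'}V.\]
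So $G$ is a group. Its linear parts are those of standard motions, and so are bounded. It is transitive because $V$ is transitive on each flat and motions are transitive on components.

For the last statement, write $\gamma\in\wh TV$. Following $T$ by a shift from Lemma~\ref{lemStandard}(iii), we may assume that $u'\in uT$. Now use the first paragraph.
\end{proof}

Replace the norm on $V$ by the supremum of its transforms under $G$. This equivalent norm is invariant, so $G$ now acts on $\wh\Omega$ by isometries. Put $\hat o=p(o)$, and let $H$ be its stabiliser. A coset of $V$ contains at most one element of $H$, so Lemma~\ref{lemGroup} with $u=u'=o$ gives $|H|\le n$. Thus $(G,V,H)$ is a model. The map $\pi(\hat og)=HgH$ identifies the space of $H$-orbits on $\wh\Omega$ isometrically with $\dc GH$.

\begin{definition}
For $x\in X$ choose $v_x\in xo$, and $g_x\in G$ with $\hat og_x=p(v_x)$. Put $\phi(x)=Hg_xH$. For a point $q=\hat o\gamma$ of $\wh\Omega$, put $O_x(q)=\hat og_xH\gamma$.
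\end{definition}

The set $O_x(q)$ depends only on $x$ and $q$. It is an orbit of the stabiliser of $q$, and $O_x(q\gamma)=O_x(q)\gamma$.

\begin{lemma}\label{lemWeights}
For all $x\in X$ and $u\in\Omega$, the measure $p(x*u)$ is $C$-close to the uniform measure on $O_x(p(u))$.
\end{lemma}

\begin{proof}
Let $S$ be standard and $u'\in uS$. Write $\gamma(S,u,u')$ for the unique element of $\wh SV$ taking $p(u)$ to $p(u')$. Let $C_3$ be the last bound in Lemma~\ref{lemAffine}, for the new norm. Then $\gamma(S,u,u')$ differs from $\wh S$ by a translation of norm at most $C_3$.

Given $v\in xu$, some $S\in\cS(o,u)$ has $v\in v_xS$. So $p(v)$ is within $2C_3$ of $p(v_x)\gamma(S,o,u)$, which lies in $O_x(p(u))$. It remains to compare weights.

At most $n^2$ distances occur between points of $O_x(\hat o)$. So for some $s=4^j(3C_3+1)$ with $0\le j\le n^2$, none of them lies in $(s,4s]$. Being within distance $s$ is then an equivalence relation on each $O_x(q)$. Call its classes \emph{clusters}. Distinct clusters are more than $4s$ apart, and the stabiliser of $q$ permutes them transitively. For a cluster $Z$ of $O_x(p(u))$, let $m(u,Z)$ be the weight that $p(x*u)$ gives to the $s$-neighbourhood of $Z$. For fixed $u$ these weights sum to $1$.

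Let $S$ be standard, and consider the image under $p$ of the row at $u$ of $\Lambda_xS=S\Lambda_x$. Computed from $\Lambda_xS$, the part coming from a cluster $Z$ lies within $3C_3$ of $Z\wh S$. Computed from $S\Lambda_x$, so does the part coming from the clusters $Z\gamma(S,u,u')$. The $s$-neighbourhoods of the sets $Z\wh S$ are disjoint, so
\begin{equation}\label{eqMass}
m(u,Z)=\sum_{u'\in uS}S(u,u')\,m\bigl(u',Z\gamma(S,u,u')\bigr).
\end{equation}
The function $m$ takes finitely many values; let it be maximal at $(u,Z)$. For any other pair $(u',Z')$, some $\gamma\in G$ takes $p(u)$ to $p(u')$ and $Z$ to $Z'$. By Lemma~\ref{lemGroup}, $\gamma=\gamma(S,u,u')$ for some $S\in\cS(u,u')$. So \eqref{eqMass} shows that $m(u',Z')$ is maximal too.

Thus all clusters get the same weight. They also have the same size, so the two measures are $2s$-close.
\end{proof}

\begin{theorem}\label{thmMain}
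The map $\phi\colon X\to\dc GH$ is a rough isomorphism with $\phi(e)=H$. Moreover, for all $x,x'\in X$,
\begin{equation}\label{eqQI}
\rho(\phi(x),\phi(x'))\le C\bigl(d(x,x')+1\bigr),\qquad d(x,x')\le C\bigl(\rho(\phi(x),\phi(x'))+1\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Since $v_e=o$, we have $\phi(e)=H$. By Lemma~\ref{lemWeights}, $\pi p(v)$ is within $C$ of $\phi(z)$ for every $v\in zo$. As $\Omega=Xo$, this and Theorem~\ref{thmFlat} give R2. It also shows that $\pi p((x*y)*o)$ is $C$-close to $\phi(x*y)$.

On the other hand, let $u\in yo$. By Lemma~\ref{lemWeights}, $p(u)=\hat og_yha$ for some $h\in H$ and $a\in V$ with $|a|\le C$. By the same lemma, $p(x*u)$ is $C$-close to the uniform measure on $\hat og_xHg_yha$. The image of that measure under $\pi$ is $|a|$-close to
\[[\,Hg_xh'g_yH:h'\in H\,]=\phi(x)*\phi(y).\]
Averaging over $u$, we find that $\pi p(x*(y*o))$ is $C$-close to $\phi(x)*\phi(y)$. So A2 gives R1.

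By L1, $v_x$ is within $d(x,x')$ of a point of $x'o$. With \eqref{eqLip} this gives the first half of \eqref{eqQI}. For the second, let $\rho(\phi(x),\phi(x'))=r<\infty$. Then $p(v_{x'})$ is within $r$ of a point of $O_x(\hat o)$. By Lemma~\ref{lemWeights} that point is within $C$ of $p(v)$ for some $v\in xo$. Theorem~\ref{thmFlat} gives $d(v,v_{x'})\le C(r+1)$, and L2 finishes the proof of \eqref{eqQI}. Finally R3 follows from \eqref{eqQI}, since $d$-balls of a given radius have bounded size.
\end{proof}

\section{Growth}

Suppose now that $X$ is generated by a finite symmetric set $F$ containing $e$. Its \emph{growth function} is $\beta(r)=|F^r|$. Changing $F$ changes $\beta$ by at most a linear rescaling of $r$, so we may assume that $K\subseteq F$. Put $\Gamma=G/V$.

We need three known results. A finitely generated group has polynomial growth if and only if it is virtually nilpotent \cite{Gr}. Such a group is finitely presented, with a polynomial isoperimetric function \cite{GHR}. Lastly, if a locally compact group of polynomial growth is generated by a compact symmetric neighbourhood $\Sigma$ of the identity, then $\vol(\Sigma^r)/r^D$ has a finite positive limit for some integer $D\ge0$ \cite[Theorem~1.1]{Br}.

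\begin{theorem}\label{thmGrowth}
The group $\Gamma$ is finitely generated, and $X$ has polynomial growth if and only if $\Gamma$ is virtually nilpotent. In that case there are an integer $D\ge0$ and a constant $c>0$ such that $c^{-1}r^D\le\beta(r)\le cr^D$ for all $r\ge1$.
\end{theorem}

\begin{proof}
Make $G$ a locally compact group with $V$ open. Conjugation preserves Lebesgue measure on $V$, so the Haar measure $\vol$ is invariant on both sides. Let $U_t$ be the closed ball of radius $t$ in $V$; it is normalised by $G$. Fix $C\ge1$ as in R1 and R2. For $Z\subseteq X$ put
\[Z^+=\bigcup_{z\in Z}Hg_zHU_C.\]
Then $X^+=G$ by R2. By R3 the sets $\{z\}^+$ have bounded overlap, so $\vol(Z^+)$ lies between two positive constant multiples of $|Z|$. By R1,
\[(YZ)^+\subseteq Y^+Z^+\subseteq(YZ)^+U_{2C},\qquad(F^+)^{-1}\subseteq F^+U_C,\]
the last because $e\in x\bar x$. So $\Sigma=F^+\cup(F^+)^{-1}$, a compact symmetric neighbourhood of the identity, satisfies $(F^r)^+\subseteq\Sigma^r\subseteq(F^r)^+U_{3Cr}$. By R2, \eqref{eqQI} and $K\subseteq F$, there is then an integer $b$ with
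\begin{equation}\label{eqGrowth}
(F^r)^+\subseteq\Sigma^r\subseteq(F^{br})^+\qquad(r\ge1).
\end{equation}
Hence $\Sigma$ generates $G$, its finite image generates $\Gamma$, and $X$ has polynomial growth if and only if $G$ does.

Each coset of $V$ that meets $\Sigma^r$ contains a translate of $U_C$ inside $\Sigma^{r+1}$. So if $G$ has polynomial growth, then $\Gamma$ does too, and is virtually nilpotent. The bounds on $\beta$ follow from \eqref{eqGrowth} and \cite{Br}.

Conversely, let $\Gamma$ be virtually nilpotent. Choose a finite symmetric set $T\subseteq G$ containing the identity, and a number $t$, with $\Sigma\subseteq TU_t$. Then $\Sigma^r\subseteq T^rU_{tr}$. The relators of a finite presentation of $\Gamma$ on the generators $T$ evaluate in $G$ to finitely many elements of $V$. Two elements of $T^r$ with the same image in $\Gamma$ differ by a product of polynomially many conjugates of these and their inverses, and so by a vector of polynomially bounded norm. Thus $\Sigma^r$ is covered by polynomially many translates of a ball in $V$ of polynomial radius, and $G$ has polynomial growth.
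\end{proof}

\section{Summary}

Theorems \ref{thmMain} and~\ref{thmGrowth} give the following description of $n$-valued groups. For a normal subgroup $N$, we write $X/N$ for the set of cosets $xN$, multiplied by means of representatives.

\begin{theorem}
Let $X$ be an $n$-valued group satisfying \textup{A1--A3}.
\begin{enumerate}[(i)]
\item $X$ is roughly isomorphic to $\dc GH$ for a model $(G,\RR^d,H)$ with $|H|\le n$.
\item $X$ has a finitely generated normal subgroup $N$, roughly isomorphic to the coset group $\RR^d/H$, such that $X/N$ is well defined and isomorphic to $\dc\Gamma H$, where $\Gamma=G/\RR^d$.
\item If $X$ is finitely generated, it has polynomial growth if and only if $\Gamma$ is virtually nilpotent, and the degree of growth is then an integer.
\item If $\{e\}$ is the only finite normal subset containing $e$, then $X$ is isomorphic to a double coset group.
\item If $X$ has no normal subgroups but $\{e\}$ and $X$, then either $X$ is isomorphic to a double coset group, or it is roughly isomorphic to some $\RR^d/H$.
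\item If $X$ is finitely generated and commutative, it is roughly isomorphic to some $\RR^d/H$ with $|H|\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) are already proved. For (ii), put $N=\bigcup_rK^r$, whose cosets are the components of $X$. Since $V$ is torsion-free, $H$ embeds in $\Gamma$. Two double cosets are at finite distance exactly when they have the same image in $\dc\Gamma H$. So by \eqref{eqQI} and R2, $\phi$ induces a bijection $X/N\to\dc\Gamma H$, and by R1 this bijection preserves products exactly. Also $N$ is the preimage of $\dc{VH}H=V/H$, so $\phi$ restricts to a rough isomorphism $N\to V/H$.

The rest follows from (ii). In (iv) we have $K=\{e\}$, so $N=\{e\}$. In (v), $N$ is $\{e\}$ or $X$. In (vi) every subset is normal, so we may choose $K$ to contain a generating set, and then $N=X$.
\end{proof}

The $6$-valued group of Section~\ref{secExamples} shows that the word `roughly' cannot be removed from (i), (v) or (vi), even after dividing by a finite subgroup.

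\begin{remark}
The constant $C$ depends on $X$, so the theorem has content only when $X$ is infinite. We have not shown that $C$ can be bounded in terms of $n$ alone, and we have not treated multivalued groups in which A3 fails.
\end{remark}

\end{document}
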